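\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cstu}{\mathrm C^*_u}
\newcommand{\cstunb}{\mathrm C^*_{u,unb}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\propg}{prop}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Coarse flows on uniform Roe algebras]{A short proof of the
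characterization of coarse flows on uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a uniformly locally finite metric space. Braga, Buss, and Exel proved
that, if $X$ has property A, a self-adjoint operator on $\ell_2(X)$ generates a
coarse flow on the uniform Roe algebra $\cstu(X)$ exactly when it is the sum of a
coarse real function and an element of $\cstu(X)$. We give a short proof which
uses only textbook analysis and does not need property A. Its main point is that
$\cstu(X)$ is closed under weak integrals, by dominated convergence. The same
observation shows that every flow on $\cstu(X)$, coarse or not, is a cocycle
perturbation of a diagonal flow.
\end{abstract}

\maketitle

\section{Introduction}

The uniform Roe algebra $\cstu(X)$ of a metric space $X$ records, in operator
algebraic form, how $X$ looks from far away. It originates in Roe's index theory
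on open manifolds (\cite{Roe}) and also serves as an algebra of observables in
models of topological phases (\cite{Kubota,EwertMeyer}). In the latter role, one
would like to know its possible time evolutions, that is, its flows.

The first examples were studied by Braga and Exel (\cite{BE}). A map
$k\colon X\to\R$ is \emph{coarse} if $\sup_{d(x,y)\leq r}|k_x-k_y|<\infty$ for
every $r>0$, and conjugation by the diagonal unitaries $e^{itk}$ is a flow on
$\cstu(X)$ precisely for such $k$ (\cite[Proposition 2.1]{BE}). These are the
\emph{diagonal flows}. Braga, Buss, and Exel (\cite{BBE}) then introduced the
wider class of \emph{coarse flows} and determined their generators for spaces with
Yu's property A. Our purpose is to give a much simpler proof of that theorem,
which also makes property A unnecessary. We first recall the terminology of
\cite{BBE}.\footnote{Definitions and numbering follow the corrected arXiv version
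of \cite{BBE}. See also Remark \ref{RemBounded}.}

\subsection{Uniform Roe algebras}

Throughout, $(X,d)$ is a \emph{uniformly locally finite} (\emph{u.l.f.}) metric
space: for each $r>0$, the balls of radius $r$ have uniformly bounded finite
cardinality. In particular, $X$ is countable. Let $(\delta_x)_{x\in X}$ be the
standard basis of $\ell_2(X)$ and $c_{00}(X)$ its linear span. Functions on $X$
are regarded as multiplication operators with their maximal domains, and $p_A$ is
the projection onto $\ell_2(A)$ for $A\subseteq X$. If $h$ is a possibly unbounded
operator with $c_{00}(X)\subseteq\dom(h)$, we write
\[
h_{xy}=\langle h\delta_y,\delta_x\rangle,\qquad E(h)_x=h_{xx},\qquad
\propg(h)=\sup\{d(x,y): h_{xy}\neq0\}.
\]
So $E(h)$ is the diagonal of $h$; we call $\propg(h)$ its \emph{propagation}.

A \emph{partial translation} is an injection $f\colon\dom(f)\subseteq X\to X$ for
which $d(x,f(x))$ is bounded. The partial isometry $v_f$ sends $\delta_x$ to
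$\delta_{f(x)}$ for $x\in\dom(f)$ and to $0$ for all other $x$. For instance, each
$p_A$ is of this form. The \emph{uniform Roe algebra} $\cstu(X)$ is the
$\mathrm C^*$-algebra generated by the operators $v_f$. It contains
$\ell_\infty(X)$, and the bounded operators of finite propagation form a dense
subalgebra of it.

\subsection{Coarse flows and their generators}

A \emph{flow} on a $\mathrm C^*$-algebra is a one-parameter group of automorphisms
whose orbit maps are norm continuous. For a self-adjoint operator $h$ on
$\ell_2(X)$, put
\[
\sigma_{h,t}(a)=e^{ith}ae^{-ith}\quad\text{for } t\in\R
\text{ and } a\in\cB(\ell_2(X)).
\]
We say that $\sigma_h$ is a \emph{coarse flow} on $\cstu(X)$ if it restricts to a
flow on $\cstu(X)$ and each of the maps $t\mapsto\sigma_{h,t}(v_f)$ is
differentiable in norm.

\begin{definition}\label{DefOperators}
Let $h$ be a closed, densely defined operator on $\ell_2(X)$.
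\begin{enumerate}
\item $h$ is \emph{coarse} if, for each partial translation $f$, we have
$v_f(\dom(h))\subseteq\dom(h)$ and the commutator $[h,v_f]$ extends to an element
of $\cstu(X)$. The extension is also denoted by $[h,v_f]$.
\item $h$ is \emph{admissible} if $c_{00}(X)\subseteq\dom(h)$ and
$h\xi=\sum_{x}\xi_xh\delta_x$ for each $\xi\in\dom(h)$.
\item $h$ belongs to $\cstunb(X)$, the \emph{unbounded part} of $\cstu(X)$, if it
is admissible and, for each $\eps>0$, some admissible $h'$ of finite propagation
satisfies $\|h-h'\|\leq\eps$ on $\dom(h)\cap\dom(h')$.
\end{enumerate}
\end{definition}

For spaces with property A, the equivalence of the first three conditions below is
the main theorem of \cite{BBE} (Theorem 1.3.10 there).

\begin{theorem}\label{ThmMain}
For a u.l.f.\ metric space $X$ and a self-adjoint operator $h$ on $\ell_2(X)$, the
following conditions are equivalent.
\begin{enumerate}
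\item\label{ItFlow} $\sigma_h$ is a coarse flow on $\cstu(X)$.
\item\label{ItUnb} $h$ is coarse and $h\in\cstunb(X)$.
\item\label{ItSum} $c_{00}(X)\subseteq\dom(h)$, the map $E(h)\colon X\to\R$ is
coarse, and $h-E(h)$ extends to an element of $\cstu(X)$.
\item\label{ItCoarse} $h$ is coarse.
\end{enumerate}
\end{theorem}

The only earlier proof we know of is the one in \cite{BBE}, and we compare the two
directions separately.

To decompose $h$, we keep an idea which Lorentz and Willett used for bounded
derivations (\cite{LW}) and which \cite{BBE} adapts to unbounded operators:
$h-E(h)$ is the average of the operators $h-uhu$ over $u\in\{-1,1\}^X$. Both papers
average with an invariant mean on a discrete group. They therefore need these
operators to be approximable by finite propagation operators \emph{uniformly} in
$u$, and they obtain this from a Baire category lemma of Braga and Farah
(\cite[Lemma 4.9]{BF}). Our main observation is that no such uniformity is needed
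if one averages with Haar measure, because dominated convergence is then available
(Lemma \ref{LemAverage}). Haar measure also bounds $\|h-uhu\|$ in a few lines, and
admissibility comes out as a consequence of the decomposition. This removes the
need for both gliding hump arguments of \cite[Section 4]{BBE}.

For the converse, \cite{BBE} shows by means of Higson functions that $e^{ith}$ is
quasi-local. It then applies the theorem of \v Spakula and Zhang that, under
property A, quasi-local operators lie in $\cstu(X)$ (\cite[Theorem 3.3]{SZ}). This
last step fails for general spaces (\cite{Ozawa}; see \cite{Braga} for a study of
the gap through diagonal flows). We avoid quasi-locality. Once $h-E(h)$ is known to
lie in $\cstu(X)$, the path $e^{ith}e^{-itE(h)}$ is found by solving a linear
differential equation inside $\cstu(X)$, as in the classical theory of bounded
perturbations (\cite[Section 5.4.1]{BR2}).

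The proof of Theorem \ref{ThmMain} is contained in Sections
\ref{SecPrelim}--\ref{SecFlows}. It uses none of the results just mentioned.

\subsection{Cocycle perturbations}

Let $\sigma$ be a flow on $\cstu(X)$. A \emph{cocycle} for $\sigma$ is a norm
continuous path $(w_t)_{t\in\R}$ of unitaries in $\cstu(X)$ with
$w_{t+s}=w_t\sigma_t(w_s)$. The flow $t\mapsto\Ad(w_t)\circ\sigma_t$ is then a
\emph{cocycle perturbation} of $\sigma$, and an \emph{inner perturbation} if the
path is differentiable. Our proof gives the following form of
\cite[Theorems 1.4.3 and 1.4.6]{BBE}, where cocycle perturbations are obtained
under property A.

\begin{corollary}\label{CorInner}
Let $X$ be a u.l.f.\ metric space and $h$ a coarse self-adjoint operator on
$\ell_2(X)$. Then $\sigma_h$ is an inner perturbation of $\sigma_{E(h)}$. More
generally, it is an inner perturbation of $\sigma_k$ for each coarse self-adjoint
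operator $k$ such that $h-k$ is bounded on $c_{00}(X)$.
\end{corollary}

The averaging lemma also applies to flows which are not coarse. All flows on
$\cstu(X)$ have the form $\sigma_h$ (\cite[Proposition 1.3.3]{BBE}), so the next
result covers every one of them.

\begin{theorem}\label{ThmAllFlows}
Let $X$ be a u.l.f.\ metric space and $h$ a self-adjoint operator on $\ell_2(X)$
for which $\sigma_h$ is a flow on $\cstu(X)$. Then
\begin{enumerate}
\item\label{ItInner} $e^{ith}\in\cstu(X)$ for every $t\in\R$, and
\item\label{ItDiag} $\sigma_h$ is a cocycle perturbation of a diagonal flow.
\end{enumerate}
\end{theorem}

For spaces with property A, item \eqref{ItInner} is \cite[Theorem 1.4.5]{BBE},
whose proof relies on the rigidity theory of uniform Roe algebras and of their
Cartan subalgebras. Here it takes one paragraph.

\section{Preliminaries}\label{SecPrelim}

This section collects standard facts.

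\subsection{Unbounded operators}

Let $h$ be self-adjoint. Then $h$ is closed and has no proper self-adjoint
extension, and $h+a$ is self-adjoint on $\dom(h)$ whenever $a$ is bounded and
self-adjoint. The unitary group $(e^{ith})_t$ is strongly continuous and preserves
$\dom(h)$. The map $t\mapsto e^{ith}\xi$ is differentiable at $0$ if and only if
$\xi\in\dom(h)$, and in that case its derivative at any $t$ is
$ihe^{ith}\xi=ie^{ith}h\xi$ (see \cite[Chapter 5]{Pedersen}, in particular
Proposition 5.3.13).

We use the product rule for $t\mapsto b_t\eta_t$, where $(b_t)_t$ is a locally
bounded, strongly continuous family of operators and $(\eta_t)_t$ is a family of
vectors. It is valid at $s$ as soon as $t\mapsto\eta_t$ and $t\mapsto b_t\eta_s$
are differentiable at $s$, because
$b_t\eta_t-b_s\eta_s=b_t(\eta_t-\eta_s)+(b_t-b_s)\eta_s$.

\begin{lemma}\label{LemDomain}
Let $k\colon X\to\R$ and $a\in\cB(\ell_2(X))$. Then $k+a$ is admissible. If a
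self-adjoint operator $h$ is defined on $c_{00}(X)$ and agrees there with $k+a$,
then $a=a^*$ and $h=k+a$, domains included.
\end{lemma}

\begin{proof}
As $k$ is self-adjoint, $k+a$ is closed. For $\xi\in\dom(k)$, we have
$(k+a)p_F\xi=p_Fk\xi+ap_F\xi\to(k+a)\xi$ along the finite sets $F\subseteq X$. So
$k+a$ is admissible and has $c_{00}(X)$ as a core. Given $h$ as in the statement,
$a$ is symmetric on $c_{00}(X)$, hence self-adjoint. Being closed, $h$ extends the
self-adjoint operator $k+a$, so the two are equal.
\end{proof}

\subsection{Coarse geometry}\label{SubsecCoarse}

Fix $r>0$ and suppose that closed balls of radius $r$ have at most $N$ points. In
the countable set $\{(x,y):d(x,y)\leq r\}$, each pair has the same first or the same
second coordinate as at most $2N-2$ others. A greedy coloring thus splits this set
into at most $2N-1$ graphs of partial translations.

It follows that $k\colon X\to\R$ is coarse if and only if $k\circ f-k$ is bounded
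on $\dom(f)$ for each partial translation $f$. It also follows that the bounded
operators of finite propagation are the finite sums of operators $v_fg$ with
$g\in\ell_\infty(X)$, which is why they form a dense subalgebra of $\cstu(X)$.

\section{Averaging coarse operators}\label{SecAverage}

Let $(\Omega,\mu)$ be a probability space and $(a_\omega)_{\omega\in\Omega}$ a
family in $\cB(\ell_2(X))$ with measurable matrix entries. Since $X$ is countable,
$\|a_\omega\|$ and all $\langle a_\omega\xi,\eta\rangle$ are measurable in
$\omega$. If the family is bounded, its \emph{weak integral}
$a=\int a_\omega\,d\mu$ is the operator defined by
$\langle a\xi,\eta\rangle=\int\langle a_\omega\xi,\eta\rangle\,d\mu$, and
$\|a\|\leq\int\|a_\omega\|\,d\mu$.

Such a family need not be Bochner integrable, so its integral can leave a norm
closed subspace containing it. The next lemma says that this does not happen for
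$\cstu(X)$. It is analogous to the known fact that strong integrals of compact
operators are compact (see \cite{Voigt}).

\begin{lemma}\label{LemAverage}
If $(a_\omega)_{\omega\in\Omega}$ is a bounded family in $\cstu(X)$ with measurable
matrix entries, then $a=\int a_\omega\,d\mu$ belongs to $\cstu(X)$.
\end{lemma}

\begin{proof}
For $r\in\N$ and $b\in\cB(\ell_2(X))$, let $\rho_r(b)$ be the distance from $b$ to
the space of bounded operators of propagation at most $r$. Then
$\rho_r(b)\leq\|b\|$, and $b\in\cstu(X)$ if and only if $\rho_r(b)\to0$.

View $\cB(\ell_2(X))$ as the dual of the trace class. The operators of propagation
at most $r$ form the annihilator of the span $L_r$ of the matrix units $e_{xy}$
with $d(x,y)>r$. So the Hahn--Banach theorem gives
\[
\rho_r(b)=\sup\{|\Tr(bc)| : c\in L_r,\ \|c\|_1\leq1\}.
\]
Each $\Tr(bc)$ is a finite linear combination of entries of $b$, and $L_r$ is
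separable. Hence $\rho_r(a_\omega)$ is measurable in $\omega$ and
\[
\rho_r(a)\leq\int\rho_r(a_\omega)\,d\mu(\omega).
\]
By dominated convergence, the right-hand side tends to $0$ as $r\to\infty$.
\end{proof}

From now on, $G=\{-1,1\}^X$ is the compact group of self-adjoint diagonal
unitaries and $\mu$ is its Haar measure, under which the coordinates are
independent fair signs. Thus
\begin{equation}\label{EqSigns}
\int_Gu_xu_y\,d\mu(u)=
\begin{cases}1,&\text{if }x=y,\\ 0,&\text{if }x\neq y.\end{cases}
\end{equation}

\begin{proposition}\label{PropDecomp}
If $h$ is a coarse self-adjoint operator on $\ell_2(X)$, then
$c_{00}(X)\subseteq\dom(h)$, the map $E(h)$ is coarse, and $h=E(h)+a$ for some
$a\in\cstu(X)$.
\end{proposition}

\begin{proof}
The first two assertions are checked as in \cite{BBE}. Since $\dom(h)$ is dense and
invariant under $p_{\{x\}}$, it contains $\delta_x$. If $f$ is a partial
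translation and $x\in\dom(f)$, then
\[
|E(h)_{f(x)}-E(h)_x|=|\langle[h,v_f]\delta_x,\delta_{f(x)}\rangle|\leq\|[h,v_f]\|,
\]
so $E(h)$ is coarse by Subsection \ref{SubsecCoarse}.

Write $u\in G$ as $u=1-2p_A$ and let $c_u=2u[h,p_A]\in\cstu(X)$. This is the bounded
extension of $h-uhu$, and its entries
\begin{equation}\label{EqEntries}
(c_u)_{xy}=(1-u_xu_y)h_{xy}
\end{equation}
are continuous in $u$. Comparing entries gives
$c_{u_1u_2}=c_{u_1}+u_1c_{u_2}u_1$.

We bound this family by Steinhaus's classical argument. The measurable sets
$S_n=\{u\in G:\|c_u\|\leq n\}$ increase to $G$, so $\mu(S_n)>1/2$ for some $n$. For
any $u\in G$, the sets $uS_n$ and $S_n$ must then meet. So $u=u_1u_2$ with
$u_1,u_2\in S_n$, and $\|c_u\|\leq\|c_{u_1}\|+\|c_{u_2}\|\leq2n$.

By Lemma \ref{LemAverage}, $a=\int_Gc_u\,d\mu(u)$ lies in $\cstu(X)$. By
\eqref{EqSigns} and \eqref{EqEntries}, it has the same matrix as $h-E(h)$. Lemma
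\ref{LemDomain} now gives $h=E(h)+a$.
\end{proof}

\section{Coarse flows}\label{SecFlows}

We turn to the construction of flows. The first paragraph of the next proof is the
computation for diagonal flows in \cite[Section 3]{BBE}, and the second is the usual
construction of a perturbation cocycle.

\begin{proposition}\label{PropPerturb}
Let $k\colon X\to\R$ be coarse, let $a\in\cstu(X)$ be self-adjoint, and let $h=k+a$.
Then $t\mapsto e^{ith}e^{-itk}$ is a norm differentiable path in $\cstu(X)$, and
$\sigma_h$ is a coarse flow on $\cstu(X)$.
\end{proposition}

\begin{proof}
Given a partial translation $f$, let $g\in\ell_\infty(X)$ equal $k\circ f-k$ on
$\dom(f)$ and $0$ elsewhere. Then $\sigma_{k,t}(v_f)=v_fe^{itg}$, which is a norm
differentiable path in $\cstu(X)$. As the $v_f$ generate $\cstu(X)$, it follows
that $\sigma_k$ is a coarse flow.

In particular, $t\mapsto\sigma_{k,t}(a)$ is a bounded, norm continuous path in the
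unital Banach algebra $\cstu(X)$. So Picard iteration gives a norm differentiable
solution $w\colon\R\to\cstu(X)$ of the linear equation
\[
w_t'=iw_t\sigma_{k,t}(a),\qquad w_0=1.
\]
If $\xi\in\dom(h)$, then $e^{-ith}\xi\in\dom(h)=\dom(k)$ for all $t$, and the
product rule yields
\[
\frac{d}{dt}\big(w_te^{itk}e^{-ith}\xi\big)=iw_te^{itk}(a+k-h)e^{-ith}\xi=0.
\]
As $\dom(h)$ is dense, $w_te^{itk}e^{-ith}=1$, that is, $w_t=e^{ith}e^{-itk}$.
Therefore, for $b\in\cstu(X)$,
\[
\sigma_{h,t}(b)=w_t\sigma_{k,t}(b)w_t^*.
\]
This lies in $\cstu(X)$ for all $t\in\R$, is norm continuous in $t$, and is norm
differentiable when $b=v_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
\eqref{ItFlow}$\Rightarrow$\eqref{ItCoarse}: Let $f$ be a partial translation and let
$b\in\cstu(X)$ be the derivative of $\sigma_{h,t}(v_f)$ at $0$. For
$\xi\in\dom(h)$, the product rule shows that
\[
t\mapsto e^{ith}v_f\xi=\sigma_{h,t}(v_f)e^{ith}\xi
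\]
has derivative $b\xi+iv_fh\xi$ at $0$. Hence $v_f\xi\in\dom(h)$ and
$i[h,v_f]\xi=b\xi$.

\eqref{ItCoarse}$\Rightarrow$\eqref{ItSum}: This is Proposition \ref{PropDecomp}.

\eqref{ItSum}$\Rightarrow$\eqref{ItFlow}: By Lemma \ref{LemDomain}, $h=E(h)+a$ with
$a\in\cstu(X)$ self-adjoint, so Proposition \ref{PropPerturb} applies.

\eqref{ItCoarse}$\Rightarrow$\eqref{ItUnb}: Write $h=E(h)+a$ as in Proposition
\ref{PropDecomp}. Given $\eps>0$, choose a bounded $b$ of finite propagation with
$\|a-b\|\leq\eps$, and let $h'=E(h)+b$. Then $h'$ has finite propagation,
$\|h-h'\|\leq\eps$, and both $h$ and $h'$ are admissible by Lemma \ref{LemDomain}.

\eqref{ItUnb}$\Rightarrow$\eqref{ItCoarse}: There is nothing to prove.
\end{proof}

\begin{remark}\label{RemBounded}
Condition \eqref{ItUnb} does not change if the commutators $[h,v_f]$ are only
required to be bounded. Indeed, take $h'$ as in Definition \ref{DefOperators}(3)
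and let $c$ be the bounded extension of $h-h'$. The bounded operator
$[h,v_f]-[c,v_f]$ has the same matrix as $[h',v_f]$, so it has finite propagation,
and it is within $2\eps$ of $[h,v_f]$. Thus $[h,v_f]\in\cstu(X)$.
\end{remark}

\section{Cocycle perturbations of diagonal flows}

We finish with the two applications stated in the introduction. Note that, for any
self-adjoint $h$ and $k$, the unitaries $w_t=e^{ith}e^{-itk}$ satisfy
\begin{equation}\label{EqCocycle}
w_{t+s}=w_t\sigma_{k,t}(w_s)\quad\text{and}\quad
\sigma_{h,t}=\Ad(w_t)\circ\sigma_{k,t}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{CorInner}]
The first assertion follows from Propositions \ref{PropDecomp} and
\ref{PropPerturb} together with \eqref{EqCocycle}. If $h-k$ is bounded on
$c_{00}(X)$, then $E(h)-E(k)\in\ell_\infty(X)$. So
\[
e^{ith}e^{-itk}=\big(e^{ith}e^{-itE(h)}\big)\,e^{it(E(h)-E(k))}\,
\big(e^{itk}e^{-itE(k)}\big)^*
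\]
is a product of three norm differentiable paths in $\cstu(X)$.
\end{proof}

The last proof borrows two familiar devices. One is the construction of an
intertwiner by averaging, as in the perturbation theory of operator algebras
(cf.\ \cite{Christensen}). The other is the symmetrization and truncation estimate
for characteristic functions (cf.\ \cite{Loeve}).

\begin{proof}[Proof of Theorem \ref{ThmAllFlows}]
\eqref{ItInner}: The unitaries $\sigma_{h,t}(u)u=e^{ith}(ue^{-ith}u)$ lie in
$\cstu(X)$ and depend strongly continuously on $u\in G$. By \eqref{EqSigns} and
Lemma \ref{LemAverage},
\[
y_t:=e^{ith}E(e^{-ith})=\int_G\sigma_{h,t}(u)u\,d\mu(u)\in\cstu(X).
\]
Since $\sigma_h$ is a flow, dominated convergence gives
\begin{equation}\label{EqNearDiag}
\|e^{ith}-E(e^{ith})\|=\|y_t-1\|\leq\int_G\|\sigma_{h,t}(u)-u\|\,d\mu(u)
\underset{t\to0}{\longrightarrow}0.
\end{equation}
For small $t$, the operator $y_t$ is therefore invertible, and so is the diagonal
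operator $E(e^{-ith})$. Hence $e^{ith}=y_tE(e^{-ith})^{-1}\in\cstu(X)$ for small
$t$, and then for all $t$ by the group law.

\eqref{ItDiag}: Let $\nu_x$ be the spectral measure of $h$ at $\delta_x$, so that
\[
\varphi_x(t):=\langle e^{ith}\delta_x,\delta_x\rangle
=\int_\R e^{it\lambda}\,d\nu_x(\lambda),
\]
and let $k_x$ be a median of $\nu_x$. For $s>0$, put
$\theta(s)=\sup_{|t|\leq s}\|e^{ith}-E(e^{ith})\|^2$. If $|t|\leq s$, then
$1-|\varphi_x(t)|^2=\|e^{ith}\delta_x-\varphi_x(t)\delta_x\|^2\leq\theta(s)$.
Averaging over $t\in[-s,s]$, we get
\[
\iint\Big(1-\frac{\sin(s(\lambda-\lambda'))}{s(\lambda-\lambda')}\Big)
\,d\nu_x(\lambda')\,d\nu_x(\lambda)\leq\theta(s).
\]
The integrand is nonnegative, and it is at least $1/2$ where
$|\lambda-\lambda'|\geq2/s$. As $k_x$ is a median, the inner integral is at least
$1/4$ whenever $|\lambda-k_x|\geq2/s$. The set of such $\lambda$ thus has
$\nu_x$-measure at most $4\theta(s)$, and so, for all $t\in\R$,
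\[
\|E(e^{ith})-e^{itk}\|=\sup_{x\in X}|\varphi_x(t)-e^{itk_x}|
\leq\frac{2|t|}{s}+8\theta(s).
\]
Taking $s=|t|^{1/2}$ and using \eqref{EqNearDiag}, we see that
$w_t=e^{ith}e^{-itk}$ tends to $1$ in norm as $t\to0$. By \eqref{ItInner} and
\eqref{EqCocycle}, $(w_t)_t$ is then a norm continuous path in $\cstu(X)$.
Consequently, $\sigma_{k,t}=\Ad(w_t^*)\circ\sigma_{h,t}$ is a flow on $\cstu(X)$.
It is diagonal, and \eqref{EqCocycle} exhibits $\sigma_h$ as a cocycle perturbation
of it.
\end{proof}

\end{document}
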